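# Lifting curves over invariants by orthonormalizing covariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, with no induction on the group, that real analytic curves and normally nonflat smooth curves in the orbit space of a compact Lie group representation lift globally. We then show that the lift can be taken orthogonal to the orbits, and that such a lift is unique up to a constant group element.

**Table of contents**

1. Introduction
2. Covariants and their values
3. Lifting of curves over invariants
4. Orthogonal lifting of curves over invariants

## 1. Introduction

If a monic polynomial with only real roots depends real analytically on one parameter, then its roots can be chosen real analytic. This is due to Rellich [14]. The smooth analogue holds when no two roots have contact of infinite order [1]. Both statements lift a curve over the basic invariants of the symmetric group $S_n$.

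Alekseevsky, Kriegl, Losik and Michor [2] replaced $S_n$ by a compact Lie group $G$ acting orthogonally on a space $V$, with basic invariants $\sigma:V\to\mathbb R^n$. They proved that real analytic curves in $\sigma(V)$ lift locally, and that smooth curves satisfying a nonflatness condition lift globally ([2], 3.6, 3.7 and 4.1; we use the numbering of the arXiv version). Parusiński and Rainer [11] made the real analytic lifts global; see also the survey [12].

These proofs use induction on the size of $G$. The curve is rescaled by means of a multiplicity lemma and carried to a slice representation by Schwarz's theorem on smooth invariants or by Luna's slice theorem. Nonflatness has to be followed through each reduction, and a further argument glues the local lifts.

The proof given here needs none of these steps. Choose a point $v(t)$ over the curve for each $t$, with no regard for continuity, and orthonormalize the values of the covariants at $v(t)$. Written in the resulting frame, $\sigma$ becomes a polynomial mapping $\Phi(t)$ on some $\mathbb R^p$. Its coefficients have at most poles in $t$ and are bounded, so they are smooth. Moreover $\Phi(t)$ stays in a single orbit of $O(p)$, where lifting means solving a linear differential equation. This gives the real analytic theorem 3.5. For the smooth theorem 3.8 it only remains to restate the hypothesis of [2] in terms of covariants.

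Section 4 is not needed for these two theorems. It proves the existence and uniqueness of orthogonal lifts, obtained for polar representations in [2], 4.2, for all representations.

Several ingredients have precedents. A Gram–Schmidt procedure for nonflat curves occurs in [2], 4.3, where it serves a uniqueness proof. For $S_n$ the Gram matrix of the covariants is Hermite's matrix, whose factorizations are used for determinantal representations in [7] and [10]. Passing to orthonormal frames to remove isotropy is familiar from Molino's theory [9], and working in the fixed space of an isotropy group from [8]. Lemmas 2.2, 2.4 and 3.7 are well known (see [6] for the first, and [3], [13] for the last); we include their proofs.

## 2. Covariants and their values

**2.1. The setting.** Let a compact Lie group $G$, with Lie algebra $\mathfrak g$, act orthogonally on a finite dimensional Euclidean space $V$. Let the components of $\sigma:V\to\mathbb R^n$ generate the algebra of invariant polynomials. For $x\in V$ let $G_x$ be the isotropy group and let $U_x:=V^{G_x}$ be its fixed space. Then $x\in U_x$ and $U_{gx}=gU_x$.

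We use three classical facts, the last two only for the smooth theorem.

1. There are only finitely many conjugacy classes of isotropy groups ([5], Chapter IV).
2. *Tubular neighborhoods.* If $S$ is a small open ball around $0$ in the normal space of $Gx$ at $x$, then $[g,y]\mapsto g(x+y)$ is an equivariant diffeomorphism of $G\times_{G_x}S$ onto an open neighborhood of $Gx$ ([5], Chapter VI).
3. *Łojasiewicz's inequality.* If $f,h$ are polynomials and $f$ vanishes at each zero of $h$ in a compact semialgebraic set, then $|f|^M\le C|h|$ on that set for some $M$ and $C$ ([4], 2.6.7).

A *covariant* is an equivariant polynomial mapping $V\to V$.

**2.2. Lemma. Values of covariants.** *There are covariants $F_1=\operatorname{Id},F_2,\dots,F_m$ whose values at $x$ span $U_x$, for every $x\in V$.*

*Proof.* The values of all covariants at $x$ form a linear subspace of $U_x$. Given $u\in U_x$, the mapping $gx\mapsto gu$ is well defined and continuous on the compact orbit $Gx$. Approximate it there within $\varepsilon$ by a polynomial mapping $P$. The covariant $F(y)=\int_G g^{-1}P(gy)\,dg$ satisfies $|F(x)-u|\le\varepsilon$. So the subspace is dense in $U_x$, hence equal to it.

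By Hilbert's basis theorem, finitely many covariants generate the $\mathbb R[V]$-module spanned by all of them. Add the identity to these. ∎

Let $\delta_k(x)$ be the sum of the Gram determinants of all $k$-element subfamilies of $F_1(x),\dots,F_m(x)$, with $\delta_0=1$. It is an invariant polynomial, and
$$\delta_k(x)\ne0\iff\dim U_x\ge k .$$

**2.3. Curves.** Throughout, $I$ is an open interval, $\mathcal C$ stands for $C^\infty$ or $C^\omega$, and $c:I\to\sigma(V)\subset\mathbb R^n$ is a curve of class $\mathcal C$. A *lift* of $c$ is a curve $\bar c:I\to V$ with $\sigma\circ\bar c=c$.

Choose $v(t)\in\sigma^{-1}(c(t))$ arbitrarily for each $t$. If $f$ is an invariant polynomial, then $f\circ v$ is a polynomial in $c$, so it is of class $\mathcal C$ and independent of the choice. Taking $f(x)=|x|^2$ shows that $v$ is locally bounded.

A function is *flat* at $t_0$ if its Taylor series there vanishes. Otherwise it is locally a power of $t-t_0$ times a nonvanishing function of the same class. We shall lift $c$ under the following condition.

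> $(*)$ There is a $p$ such that $\dim U_{v(t)}\le p$ for all $t$, and $\delta_p\circ v$ is nowhere flat.

**2.4. Lemma. Lifting inside one orbit.** *Let a compact Lie group $K$ act linearly on a finite dimensional space $W$. A curve $\gamma:I\to W$ of class $\mathcal C$ which lies in an orbit $K\phi$ has the form $\gamma(t)=\kappa(t)\phi$, with $\kappa:I\to K$ of class $\mathcal C$.*

*Proof.* The orbit is a submanifold, so the linear equation $X\gamma(t)=\gamma'(t)$ has a solution $X$ in the Lie algebra of $K$. Its rank is constant, so the solution $X(t)$ of least norm is of class $\mathcal C$. Solve $\kappa'=X\kappa$ on $I$ with $\kappa(t_0)\phi=\gamma(t_0)$. Then $\kappa\phi$ and $\gamma$ solve the same linear initial value problem. ∎

## 3. Lifting of curves over invariants

**3.1. Fields.** We identify mappings on $I$ which agree almost everywhere. A *field* is a mapping $w:I\to V$ which near each $t_0\in I$ can be written as
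$$w(t)=(t-t_0)^{-l}\sum_{j=1}^m a_j(t)\,F_j(v(t)),$$
with $l\in\mathbb N$ and $a_j$ of class $\mathcal C$. For example, $v$ is a field. Fields need not be continuous, but their invariants behave well.

**3.2. Lemma. Invariants of bounded fields.** *Let $w_1,\dots,w_k$ be locally bounded fields and let $f$ be an invariant polynomial. Then the coefficients of the polynomial $\xi\mapsto f\bigl(\sum_i\xi_iw_i(t)\bigr)$ are of class $\mathcal C$ in $t$. In particular, so are the functions $\langle w_i,w_j\rangle$.*

*Proof.* Expand
$$f\Bigl(\sum_j\eta_jF_j(x)\Bigr)=\sum_\alpha f_\alpha(x)\,\eta^\alpha .$$
The polynomials $f_\alpha$ are invariant, so the $f_\alpha\circ v$ are of class $\mathcal C$. Hence near $t_0$ each coefficient in question has the form $(t-t_0)^{-l}h(t)$ with $h$ of class $\mathcal C$. It is also bounded, so $h$ vanishes to order at least $l$ at $t_0$, and the quotient is of class $\mathcal C$. For the last assertion take $f(x)=|x|^2$. ∎

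**3.3. Lemma. Orthonormal frames.** *If $(*)$ holds, there are fields $e_1,\dots,e_p$ which form an orthonormal basis of $U_{v(t)}$ for almost all $t$.*

*Proof.* Suppose first that one summand of $\delta_p\circ v$ is nowhere flat. Let $w_1,\dots,w_p$ be the corresponding fields $F_j\circ v$. Let $D_k$ be the Gram determinant of $w_1,\dots,w_k$, with $D_0=1$. Since
$$0\le D_p\le D_k\,|w_{k+1}|^2\cdots|w_p|^2,$$
each $D_k$ is nowhere flat. Being nonnegative, $D_k$ has only isolated zeros of even order. Changing the sign of $\sqrt{D_k}$ at each zero of order $2 \bmod 4$ gives a nowhere flat function $\rho_k$ of class $\mathcal C$ with $\rho_k^2=D_k$.

Let $\tilde w_k$ be the component of $w_k$ orthogonal to $w_1,\dots,w_{k-1}$. It is a field by Cramer's rule, and $|\tilde w_k|^2=D_k/D_{k-1}$. So the fields $e_k:=\rho_{k-1}\tilde w_k/\rho_k$ are orthonormal almost everywhere. They span $U_{v(t)}$ because $\dim U_{v(t)}\le p$.

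This settles the real analytic case, where any nonzero summand will do. In the smooth case it gives a frame near each point of $I$. On an overlap, two such frames differ by the orthogonal matrix $(\langle e_i,\tilde e_j\rangle)$, which is smooth by 3.2. These matrices define a smooth principal $O(p)$-bundle over the interval $I$, and such a bundle is trivial. Thus, after multiplication by smooth $O(p)$-valued functions, the local frames agree on the overlaps. ∎

**3.4. Proposition.** *If $(*)$ holds, then $c$ has a lift $\bar c:I\to V$ of class $\mathcal C$. It lies in the fixed space $V^H$ of an isotropy group $H$ with $\dim V^H=p$.*

*Proof. Step 1.* Regard the frame from 3.3 as an isometry $e(t):\mathbb R^p\to U_{v(t)}$, and put
$$b(t):=\bigl(\langle v(t),e_i(t)\rangle\bigr)_{i=1}^p,\qquad \Phi(t):=\sigma\circ e(t).$$
Here $\Phi(t)$ lies in the finite dimensional space $W$ of polynomial mappings $\mathbb R^p\to\mathbb R^n$ of degree at most $\deg\sigma$. By 3.2, both $b$ and $\Phi$ are of class $\mathcal C$ on $I$. Since $v(t)=e(t)b(t)$ almost everywhere, continuity gives
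$$c(t)=\Phi(t)\bigl(b(t)\bigr)\quad\text{for all }t.$$

*Step 2.* Let $O(p)$ act on $W$ by $\kappa.\phi=\phi\circ\kappa^{-1}$. Let $H_1,\dots,H_s$ represent the conjugacy classes of isotropy groups with $p$-dimensional fixed space, and fix isometries $\epsilon_i:\mathbb R^p\to V^{H_i}$. For almost every $t$ we have $U_{v(t)}=gV^{H_i}$ for some $g\in G$ and some $i$. Then $e(t)=g\circ\epsilon_i\circ\kappa^{-1}$ for some $\kappa\in O(p)$, and so $\Phi(t)=\kappa.(\sigma\circ\epsilon_i)$.

Thus $\Phi(t)$ lies in a finite union of compact orbits for almost all $t$, hence for all $t$. Distinct orbits are disjoint and $I$ is connected. So $\Phi$ lies in one of them, say the orbit of $\sigma\circ\epsilon_1$.

*Step 3.* By 2.4 we have $\Phi(t)=\sigma\circ\epsilon_1\circ\kappa(t)^{-1}$ with $\kappa:I\to O(p)$ of class $\mathcal C$. The curve
$$\bar c(t):=\epsilon_1\bigl(\kappa(t)^{-1}b(t)\bigr)$$
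is of class $\mathcal C$, lies in $V^{H_1}$, and satisfies $\sigma(\bar c(t))=\Phi(t)(b(t))=c(t)$. ∎

**3.5. Theorem. Global real analytic lifts.** *Every real analytic curve $c:I\to\sigma(V)$ has a real analytic lift $\bar c:I\to V$.*

*Proof.* Let $p=\max_t\dim U_{v(t)}$. Then $\delta_p\circ v$ is real analytic and not identically zero, so $(*)$ holds. Apply 3.4. ∎

**3.6. Normally nonflat curves.** A smooth curve $c$ is *normally nonflat* at $t_0$ if there are an integer $r$ and an invariant polynomial $f$ such that:

1. $\operatorname{rank}d\sigma(v(t))\le r$ for all $t$ near $t_0$;
2. $f$ vanishes wherever $\operatorname{rank}d\sigma<r$, and $f\circ v$ is not flat at $t_0$.

This covers the hypothesis of [2], 3.7 and 4.1. There it is assumed that all minors of size greater than $r$ of the matrix $B=(\langle d\sigma_i,d\sigma_j\rangle)$ vanish along $c$, and that some minor of size $r$ is not flat along $c$ at $t_0$. Since $\operatorname{rank}B=\operatorname{rank}d\sigma$, that minor can serve as $f$.

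Normal nonflatness is an open condition on $t_0$. So the local theorem [2], 3.7 follows from 3.8 below by shrinking $I$.

**3.7. Lemma.** *If $x'$ is sufficiently close to $x$ and $\operatorname{rank}d\sigma(x')\le\operatorname{rank}d\sigma(x)$, then $G_{x'}$ is conjugate to $G_x$.*

*Proof.* Let $H=G_x$, let $N$ be the normal space of $Gx$ at $x$, and let $s=\dim N^H$. Gradients of invariant functions at $x$ lie in $N^H$, so $\operatorname{rank}d\sigma(x)\le s$. By 2.1(2) we may assume that $x'=x+y$ with $y\in S$, and then $G_{x'}=H_y$. So it suffices to show that $y\in N^H$.

Suppose not. The $s$ coordinates of the orthogonal projection onto $N^H$, together with the squared distance to $N^H$, are $H$-invariant functions on $S$ with independent differentials at $y$. By 2.1(2) they extend to smooth $G$-invariant functions near $Gx'$. Approximate these by polynomials, together with their first derivatives, uniformly on $Gx'$, and average over $G$. This gives $s+1$ invariant polynomials with independent differentials at $x'$. Hence $\operatorname{rank}d\sigma(x')>s$, a contradiction. ∎

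**3.8. Theorem. Global smooth lifts.** *Every smooth curve $c:I\to\sigma(V)$ which is normally nonflat at each point has a smooth lift $\bar c:I\to V$.*

*Proof.* By 3.4 it is enough to check $(*)$. Fix $t_0$, with $r$ and $f$ as in 3.6. For $t\ne t_0$ near $t_0$ we have $f(v(t))\neq0$, so $\operatorname{rank}d\sigma(v(t))=r$. Let $p$ be the upper limit of $\dim U_{v(t)}$ as $t\to t_0$, $t\neq t_0$. Then $\delta_{p+1}\circ v$ vanishes near $t_0$. Moreover, for large $R$ there is a sequence $t_i\to t_0$, $t_i\ne t_0$, with $v(t_i)$ in the semialgebraic set
$$A:=\{x:\ |x|\le R,\ \operatorname{rank}d\sigma(x)=r,\ \dim U_x=p\}.$$

If $x\in\overline A$ and $f(x)\ne0$, then $\operatorname{rank}d\sigma(x)\ge r$. Applying 3.7 to a nearby $x'\in A$ gives $\dim U_x=p$, so $\delta_p(x)\neq0$. By 2.1(3), therefore,
$$|f|^M\le C\,\delta_p\quad\text{on }\overline A .$$
Evaluating at the points $v(t_i)$ shows that $\delta_p\circ v$ is not flat at $t_0$.

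It follows that $\dim U_{v(t)}=p$ for all $t\ne t_0$ near $t_0$. So $p$ is a locally constant function of $t_0$, hence constant, and $(*)$ holds. ∎

## 4. Orthogonal lifting of curves over invariants

**4.1. Orthogonal lifts.** A smooth lift $\bar c$ is *orthogonal* if $\bar c'(t)\perp\mathfrak g\,\bar c(t)$ for all $t$. In [2], 2.2 it is conjectured that curves without flat points have orthogonal lifts, unique up to a constant in $G$. We prove this with nonflatness understood as in 3.6. Nonflatness in $\mathbb R^n$ alone would be no restriction, since one can always add a trivial summand with coordinate $t$.

Assume $(*)$, and take for $v$ a lift of class $\mathcal C$ in the space $U:=V^H$ of 3.4. The vectors $F_j(v(t))$ lie in $U$, and at each $t_0$ some $p$ of them have a nonflat Gram determinant. By Cramer's rule there is an $M$ such that each $u\in U$ can be written, for $t\neq t_0$ near $t_0$, as
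$$u=(t-t_0)^{-M}\sum_ja_j(t)F_j(v(t)),\qquad a_j\text{ of class }\mathcal C. \tag{1}$$
For $Z\in\mathfrak g$ equivariance gives $ZF_j(x)=dF_j(x)(Zx)$. Applying $Z$ to (1) for a basis of $U$, we get
$$\|Z|_U\|\le C\,|t-t_0|^{-M}\,|Zv(t)|. \tag{2}$$

**4.2. Theorem. Global orthogonal lifts.** *Let $c:I\to\sigma(V)$ be real analytic, or smooth and normally nonflat at each point. Then $c$ has an orthogonal lift of the same class, and any two smooth orthogonal lifts differ by a constant element of $G$.*

*Proof.* Condition $(*)$ holds by the proofs of 3.5 and 3.8.

*Step 1.* Let $K\subset O(U)$ be the image of the centralizer of $H$, with Lie algebra $\mathfrak k$. For $u,u'\in U$ and $Z\in\mathfrak g$, the number $\langle Zu,u'\rangle$ is unchanged when $Z$ is averaged over $\operatorname{Ad}(H)$. So a lift in $U$ is orthogonal as soon as it is orthogonal to the $K$-orbits.

Define $Y(t)\in\mathfrak k$ by
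$$\langle Zv,\;v'+Yv\rangle=0\quad\text{for all }Z\in\mathfrak k. \tag{3}$$
By (2) the determinant of this linear system is nowhere flat, so $Y$ is of class $\mathcal C$ apart from isolated poles. If $v$ is replaced by the lift $\kappa v$, with $\kappa$ a curve in $K$, then (2) persists for $Z\in\mathfrak k$, and $Y$ is replaced by $\kappa Y\kappa^{-1}-\kappa'\kappa^{-1}$. Hence, if $Y$ has no poles, a solution of $\kappa'=\kappa Y$ gives an orthogonal lift $\kappa v$ of class $\mathcal C$.

*Step 2.* Suppose that $Y$ has a pole, say at $t_0=0$, so that $Y=t^{-q}X+O(t^{1-q})$ with $q\geq1$ and $X\neq0$. We use the classical splitting argument for linear systems at a singular point [15]. Since $\operatorname{ad}X$ is skew, $\mathfrak k=\ker\operatorname{ad}X\oplus\mathfrak m$ with $\mathfrak m=[X,\mathfrak k]$, and $\operatorname{ad}X$ has no real eigenvalue on $\mathfrak m$.

Take $\kappa=\exp(t^jT)$ with $T\in\mathfrak m$ and $j\ge1$. Replacing $v$ by $\kappa v$ leaves the terms of $Y$ of order less than $j-q$ unchanged. It adds $[T,X]$ to the coefficient of $t^{j-q}$ if $q>1$, and $[T,X]-jT$ if $q=1$. Either expression runs through all of $\mathfrak m$. After finitely many such replacements we therefore have
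$$Y=Y_0+O(t^M),$$
where $Y_0=t^{-q}X+\cdots$ is a Laurent polynomial commuting with $X$.

Let $z$ be the orthogonal projection of $v$ to the image of $X$. Then $Xv=Xz$, so (2) gives $z=t^\mu y$ with $\mu\le M$ and $y(0)\ne0$. Also $Xy(0)\neq0$, since $X$ is skew. As $Y_0$ preserves the image and the kernel of $X$, equation (3) with $Z=X$ reads
$$0=\langle Xz,z'\rangle+\langle Xz,Y_0z\rangle+O(t^{\mu+M}).$$
The first term equals $t^{2\mu}\langle Xy,y'\rangle$, because $\langle Xy,y\rangle=0$. So the right hand side is
$$t^{2\mu-q}\,|Xy(0)|^2+O(t^{2\mu-q+1}),$$
which is not zero. This contradiction proves existence.

*Step 3.* Now let $v$ be the orthogonal lift in $U$ just found, and let $\tilde v$ be any smooth orthogonal lift. Invariants of a compact group separate its orbits, so $\tilde v(t)=g_tv(t)$ for some $g_t\in G$. By (1),
$$g_tu=(t-t_0)^{-M}\sum_ja_j(t)F_j(\tilde v(t))\qquad(u\in U).$$
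The left hand side is bounded. As in 3.2, it follows that $t\mapsto g_t|_U$ agrees almost everywhere with a smooth curve in $\operatorname{Hom}(U,V)$. That curve lies in the $G$-orbit of the inclusion. By 2.4 it equals $g(t)|_U$ for a smooth curve $g$ in $G$, and then $\tilde v=gv$.

With $Z=g^{-1}g'$ we have $g^{-1}\tilde v'-v'=Zv$. The left hand side is normal to the orbit of $v$ and the right hand side is tangent to it, so $Zv=0$. By (2) and continuity $Z|_U=0$. Hence $g(t)|_U$ is constant. ∎
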